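\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Creg}{\mathcal{C}^{\mathrm{reg}}}
\newcommand{\Fb}{\mathcal{F}^\partial}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Tp}{\mathsf{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Scal}{Scal}

\title[Boundary observables in GR]{Boundary observables in General Relativity: Euclidean and time-like boundaries}
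\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that vacuum General Relativity in dimension at least four has no nontrivial Dirac observables on a closed boundary in Euclidean signature, or on a closed time-like boundary in Lorentzian signature. Every smooth function that commutes with the constraints, local or not, is locally constant on the regular part of the constraint locus. The same holds for the degree-zero BFV cocycles of the Einstein--Hilbert and Palatini--Cartan--Holst theories.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is about the observables that General Relativity (GR) assigns to a boundary. In the BV-BFV formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR}, a gauge theory induces on a boundary $\Sigma$ a cohomological model for its reduced phase space. The cohomology of this model in degree zero stands for the gauge-invariant functions on the constraint locus, and it is the algebra one hopes to quantise.

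For gravity, much work has gone into constructing the model. Cattaneo and Schiavina obtained it from the Einstein--Hilbert action \cite{CS1}. They also showed that the natural BV extension of the Palatini--Cartan--Holst (PCH) action fails to induce it \cite{CS2}, although the two theories have the same reduced phase space \cite{CS3}. BFV data in tetrad variables were later found in \cite{CCS} and related to the bulk in \cite{CC}. These constructions only need the metric on $\Sigma$ to be nondegenerate, so they look alike for space-like, time-like and Euclidean boundaries. They leave open what the complex computes.

That question is the old problem of Dirac observables. Torre \cite{Tor} proved that four-dimensional vacuum gravity on a closed slice has no nontrivial observables that are integrals of \emph{local} densities, using the classification of generalised symmetries in \cite{AT}; see also \cite{BBH}. Attention has therefore turned to nonlocal, relational observables \cite{BK,Dit,Kha}. In the opposite direction, Dittrich, H\"ohn, Koslowski and Nelson \cite{DHKN} have argued from finite-dimensional models that GR may lack differentiable observables. To our knowledge, no theorem for the full theory has excluded nonlocal ones.

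We settle the question for all closed boundaries with space-like normal, that is, for Euclidean GR and for time-like boundaries. Theorem \ref{Theo:main} states that, in any dimension $n\geq4$ and for any cosmological constant, \emph{every smooth gauge-invariant function is locally constant on the regular part of the constraint locus}. No locality is assumed, and the function need only be defined on an open union of gauge orbits. Thus no open part of the regular reduced phase space is a manifold, and the BFV cohomology in degree zero detects none of the local degrees of freedom.

The mechanism is as follows. Evaluate the second derivative of an observable on the linearised fields of two sources. The result does not change when $\Sigma$ moves without crossing the sources. If the normal is space-like, $\Sigma$ can be bent so as to separate any two nearby points in a prescribed order. This defines a two-point function off the diagonal, and its singularities on the diagonal are differential operators. To first order, then, every observable generates a local symmetry (Section \ref{Sect:local}). The locality assumed in \cite{Tor} is here a consequence of gauge invariance.

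It remains to exclude such symmetries. In Section \ref{Sect:symbol} we show that the symbol of a nontrivial one is a Killing tensor with values in the endomorphisms of graviton polarisations. In Section \ref{Sect:generic} we show that generic Einstein metrics have no such tensors. The descent on symbols is modelled on \cite{AT}, and the genericity statement is a relative of \cite{BCS,KrM}. The algebra behind it is that of the soft graviton and Coleman--Mandula theorems \cite{Wei,CM}.

The theorem does not extend to space-like boundaries in Lorentzian signature, nor to dimension three (Remarks \ref{Rem:spacelike} and \ref{Rem:three}). We make no claim about functions that are not smooth, or about the singular points of the constraint locus.

\section{Boundary structure of General Relativity}\label{Sect:boundary}

Fix $n\geq4$ and $\Lambda\in\mathbb{R}$, and set $G(g)=\mathrm{Ric}(g)-\frac12\Scal(g)\,g+\Lambda g$. A metric is \emph{Einstein} if $G(g)=0$. Let $\Sigma$ be a closed connected manifold of dimension $n-1$, with a real-analytic structure. All hypersurfaces will have a space-like normal, so that in Gaussian coordinates $g=dt^2+q_t$. The metric $q=q_0$ is Riemannian in Euclidean GR, and Lorentzian on a time-like boundary.

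A map between open subsets of Fr\'echet spaces is \emph{smooth} if its iterated directional derivatives $D,D^2,\dots$ exist and are jointly continuous.

\begin{definition}
The space of boundary fields $\Fb$ consists of the smooth pairs $c=(q,K)$, where $q$ is a metric on $\Sigma$ of the chosen signature and $K$ is a symmetric tensor, standing for $\frac12\partial_tq_t|_{t=0}$. It carries the forms
\begin{equation}\label{forms}
\vartheta=\int_\Sigma\bigl(2\,\delta(\tr K)+\langle K,\delta q\rangle\bigr)\mathrm{vol}_q,\qquad \varpi=\delta\vartheta .
\end{equation}
The constraint locus $\C$ is the zero set of
\[
\Phi(q,K)=\bigl(\Scal(q)-(\tr K)^2+|K|^2-2\Lambda,\ \Div K-d\tr K\bigr).
\]
\end{definition}

The form $\varpi$ is the usual symplectic form of canonical gravity. For a lapse and shift $Z=(N,Y)$, let $X_Z$ be the Hamiltonian vector field of the constraints smeared with $Z$. A solution $Z$ of $X_Z(c)=0$, or equivalently of the adjoint of the linearised constraints, is called a \emph{KID} (Killing initial datum). We use two standard facts, whose proofs do not depend on the signature \cite{FM,Mon}.
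\begin{itemize}
\item[(F1)] Let a hypersurface move with lapse and shift $Z$ in a manifold with any metric $g$, and let $c$ be the induced data. Then $\Phi(c)$ and $\dot c-X_Z(c)$ are linear in $G(g)$.
\item[(F2)] An analytic $c\in\C$ has an analytic Einstein \emph{development} $g=dt^2+q_t$ on a connected neighbourhood of $\Sigma$. Local KIDs correspond to local Killing fields of $g$. Solutions of the linearised constraints correspond to linearised Einstein metrics in Gaussian gauge, as formal series in $t$, and the $X_Z$ correspond to Lie derivatives of $g$. The same holds for formal series at a point.
\end{itemize}

\begin{definition}
The \emph{regular locus} $\Creg\subset\C$ consists of the data with no nonzero KID on $\Sigma$.
\end{definition}

The next lemma, which follows the method of Fischer and Marsden \cite{FM}, shows that $\Creg$ is a submanifold with $T_c\C=\ker D\Phi_c$.

\begin{lemma}\label{Lem:retraction}
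Every $c\in\Creg$ has a neighbourhood $\mathcal{O}\subset\Fb$ and a smooth map $r\colon\mathcal{O}\to\Creg$ such that:
\begin{enumerate}
\item $r$ is the identity on $\mathcal{O}\cap\C$, and $r(b_s)-b_s=O(s^3)$ along any smooth curve with $\Phi(b_s)=O(s^3)$;
\item $Dr_b$ is the identity on $\ker D\Phi_{r(b)}$;
\item $r(b)$ is analytic if $b$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Form adjoints $\dagger$ with an auxiliary analytic Riemannian metric. For large $m$, take $(N,Y)$ in $H^{m+4}\times H^{m+3}$, the data in $H^{m+2}$, and $\Phi$ in $H^m\times H^{m+1}$. With these weights the symbol of $D\Phi_c^\dagger$ is injective. Indeed, its $K$-component determines the symmetric product $\xi\odot Y$, and for $Y=0$ its $q$-component determines $N(\xi\otimes\xi-|\xi|^2q)$. Hence $D\Phi_cD\Phi_c^\dagger$ is elliptic in the sense of Douglis and Nirenberg. It is invertible because $c$ has no KIDs.

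Choose $c_1$ analytic and so close to $c$ that $D\Phi_cD\Phi_{c_1}^\dagger$ is also elliptic and invertible. For $b$ near $c$, the implicit function theorem gives a unique small $Z(b)$ such that
\[
r(b):=b+D\Phi_{c_1}^\dagger Z(b)
\]
solves the constraints. By elliptic regularity and uniqueness, the same neighbourhood works in all higher Sobolev spaces, so $r$ is smooth. Properties (1) and (2) follow from the invertibility of the linearised equation for $Z$. Property (3) is analytic elliptic regularity \cite{Mor}.
\end{proof}

\begin{definition}\label{Def:obs}
Two points of $\Creg$ lie in the same \emph{gauge orbit} if they are joined by a smooth path in $\Creg$ with $\dot c=X_Z(c)$, where $Z$ depends smoothly on the parameter. An \emph{observable} is a smooth function $F$ on an open union of gauge orbits $\mathcal{U}\subset\Creg$, such that $DF(X_Z)=0$ for all $Z$.
\end{definition}

Every Dirac observable on $\Fb$ restricts to an observable in this sense. Conversely, Lemma \ref{Lem:retraction} and smooth partitions of unity \cite[\S16]{KM} extend an observable to a smooth function on a neighbourhood of $\mathcal{U}$ in $\Fb$. We denote such an extension by $F$ as well.

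\begin{remark}
Regular data are easy to find. If $K=\kappa q$ with $\kappa\neq0$ constant, the constraints read $\Scal(q)=2\Lambda+(n-1)(n-2)\kappa^2$, and the data are regular when $q$ has no conformal Killing field. In Euclidean GR, the solution of the Yamabe problem in a generic conformal class gives such data on every $\Sigma$ if $\Lambda<0$, and for every $\Lambda$ if $\Sigma$ admits positive scalar curvature. Closed anti-de Sitter $3$-manifolds with Zariski-dense holonomy give time-like examples for $\Lambda<0$.
\end{remark}

\subsection{Linearised theory}
At an Einstein metric $g$ write
\[
P=DG_g,\qquad G''=D^2G_g,\qquad \Kil Z=\tfrac12L_Zg,\qquad \bar v=v-\tfrac12(\tr v)g .
\]
Formal adjoints $*$ are taken with respect to $g$, so that $\Kil^*=-\Div$. One has $P^*=P$, $P\Kil=0$ and $\Kil^*P=0$, and
\begin{equation}\label{P}
Pv=\tfrac12\nabla^*\nabla\bar v-\overline{\Kil\Kil^*\bar v}+(\text{order zero}).
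\end{equation}

Let $\mathsf{D}$ be a linear differential operator of order $j$ whose symbol is injective at every nonzero \emph{complex} covector. Let $\R_M$ be the space of $M$-jets at a point that solve $\mathsf{D}z=O(|x|^{M-j+1})$. Such an operator is of finite type, which has the following standard consequences \cite{Spe}.
\begin{itemize}
\item[(T1)] The constant-coefficient system defined by the symbol has no nonzero homogeneous polynomial solution of large degree. Hence the $\R_M$ eventually decrease, and they stabilise to the space of formal solutions.
\item[(T2)] Solutions are parallel sections of a connection on a jet bundle, so they have the unique continuation property. If $\mathsf{D}$ is analytic, then formal solutions converge, distributional solutions are analytic, and germs of solutions continue along all paths.
\item[(T3)] If there are no nonzero formal solutions at the points of a compact set, then near that set $\mathsf{D}$ has a left inverse which is a differential operator, analytic if $\mathsf{D}$ is. It is obtained by inverting the prolonged operator on $M$-jets, which is injective for large $M$.
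\end{itemize}
This applies to $\Kil$. It also applies to the KID equations, once the derivatives of the first-order ones are adjoined.

\section{Generic Einstein metrics}\label{Sect:generic}

Let $\N\subset\mathbb{C}^n\setminus\{0\}$ be the complex null cone. For $\xi\in\N$, the space of \emph{polarisations} $\E_\xi$ consists of the trace-free symmetric tensors on $\xi^\perp/\mathbb{C}\xi$. Let $V_k$ be the space of holomorphic sections $\sigma(\xi)\in\mathrm{End}\,\E_\xi$ over $\N$ that are homogeneous of degree $k$. It is a finite-dimensional representation of $O(n,\mathbb{C})$, so a metric defines an associated bundle $\mathcal{V}_k$ with its Levi-Civita connection.

\begin{definition}
A \emph{polarised Killing tensor} of degree $k$ is a section $\sigma$ of $\mathcal{V}_k$ such that $\Tp\sigma:=\xi^a\nabla_a\sigma$ vanishes as a section of $\mathcal{V}_{k+1}$. We call $c\in\Creg$ \emph{generic} if it is analytic and its development has no nonzero germ of a polarised Killing tensor of any degree $k\geq1$.
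\end{definition}

The symbol of $\Tp$ at $\zeta\neq0$ is multiplication by $\zeta\cdot\xi$. This is injective, so $\Tp$ is of finite type. A conformal Killing field $Z$ gives the example $(Z\cdot\xi)\,\mathrm{Id}$.

To deform such tensors away we need a supply of linearised solutions.

\begin{lemma}\label{Lem:waves}
Let $g$ be Einstein, and let $x$ be normal coordinates at $p$. Let $\zeta,\epsilon$ span a totally null complex $2$-plane, and let $M\geq2$. Then $Pv=0$ has a formal solution
\begin{equation}\label{wave}
v=(\zeta\cdot x)^M\,\epsilon\otimes\epsilon+O(|x|^{M+1}).
\end{equation}
\end{lemma}

\begin{proof}
The leading term is harmonic, transverse and trace-free, so it solves the flat equation. Suppose that $Pv=O(|x|^j)$. The term $a$ of degree $j$ has zero flat divergence, because $\Kil^*P=0$. In flat space, solve $\frac12\nabla^*\nabla\bar w=a$ by a homogeneous polynomial. Then $\Div\bar w$ is harmonic. It is also the divergence of a harmonic symmetric tensor, since differentiation in a non-null direction is surjective on harmonic polynomials. After subtracting that tensor from $\bar w$, we have $Pw=a$ in flat space by \eqref{P}. Replace $v$ with $v-w$ and iterate.
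\end{proof}

\begin{lemma}\label{Lem:jets}
Let $c\in\Creg$ be analytic and $p\in\Sigma$. Every finite jet of a formal solution at $p$ of the linearised constraints is the jet of an element of $T_c\C$.
\end{lemma}

\begin{proof}
Let $\mu$ be a distribution supported at $p$ that annihilates $T_c\C$. Since $D\Phi_c$ is a surjection of Fr\'echet spaces, $\mu=\langle Z,D\Phi_c\,\cdot\,\rangle$ for some distribution $Z$. Away from $p$, $Z$ is a KID. By (T2) this KID extends across $p$, so it vanishes. Hence $Z$ is supported at $p$, and $\mu$ annihilates all formal solutions.
\end{proof}

\begin{theorem}\label{Theo:generic}
Generic data are dense in $\Creg$.
\end{theorem}

\begin{proof}
Let $\mathcal{H}=e^{-\Delta}L^2$, where $\Delta$ is the Laplacian of an analytic Riemannian metric acting on pairs of symmetric tensors. This is a Hilbert space of analytic sections, dense in $C^\infty$. With $\mathcal{O}$ and $r$ as in Lemma \ref{Lem:retraction}, let $g_b$ be the development of $r(b)$, for $b\in\mathcal{O}\cap\mathcal{H}$. Its finite jets along $\Sigma$ depend smoothly on $b$.

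Let $d_k(b)$ be the dimension of the space of germs of polarised Killing tensors of degree $k$ for $g_b$. By (T2) it does not depend on the point, and by (T1) it is upper semicontinuous in $b$. So $\{d_k=0\}$ is open. By the Baire theorem, it is enough to prove that this set is dense for each $k\geq1$.

Choose $b$ minimising $d_k$ on a given open set, and suppose that $d_k(b)>0$. Let $\sigma\neq0$ be a solution for $g=g_b$. As the symbol of $\Tp$ is injective, $\sigma$ cannot vanish on an open subset of $\Sigma$. Choose $p\in\Sigma$ with $\sigma(p)\neq0$. For large $M$, minimality implies that $\dim\R_M$ at $p$ is constant near $b$. Therefore, if $v$ is the derivative of $g_b$ in any direction of $\mathcal{H}$, the equation
\begin{equation}\label{deform}
\Tp\dot\sigma+\dot\Tp_v\sigma=O(|x|^M)
\end{equation}
has a solution $\dot\sigma$, where $\dot\Tp_v$ is the variation of $\Tp$ along $v$.

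Solvability of \eqref{deform} is a linear condition on a finite jet of $v$. It holds for $v=L_Zg$, with $\dot\sigma=L_Z\sigma$. By Lemma \ref{Lem:retraction}(2), the image of $\mathcal{H}$ under $Dr_b$ is dense in $T_{r(b)}\C$. Lemma \ref{Lem:jets} and (F2) now show that \eqref{deform} is solvable for every complex formal solution $v$, and in particular for \eqref{wave}.

Vary the orthonormal frame by $\dot e_a=-\frac12v_a{}^be_b$. The connection form then varies by $\pm\frac12(\nabla_av_{bc}-\nabla_bv_{ac})\,e^c$. For the solution \eqref{wave} this gives
\[
\dot\Tp_v\sigma=\mathrm{const}\cdot(\zeta\cdot x)^{M-1}(\epsilon\cdot\xi)\,(\zeta\wedge\epsilon)\sigma(p)+O(|x|^M).
\]
The constant is nonzero, and $\zeta\wedge\epsilon\in\mathfrak{so}(n,\mathbb{C})$ acts in the representation $V_k$.

It follows that the $(M-1)$-jet of $\dot\sigma$ lies in $\R_{M-1}$, so for large $M$ it is the jet of a solution. Subtracting that solution, we may assume $\dot\sigma=\tau+O(|x|^{M+1})$ with $\tau$ homogeneous of degree $M$. Then
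\[
\xi^a\partial_a\tau=\mathrm{const}\cdot(\zeta\cdot x)^{M-1}(\epsilon\cdot\xi)\,(\zeta\wedge\epsilon)\sigma(p).
\]
If $\eta\cdot\zeta=0$, then $\partial_\eta\tau$ solves the homogeneous flat system, and so vanishes by (T1). Thus $\tau=(\zeta\cdot x)^M\tau_0$, and the left-hand side is divisible by $\zeta\cdot\xi$. We conclude that
\begin{equation}\label{soft}
\bigl((\zeta\wedge\epsilon)\sigma(p)\bigr)(\xi)=0\qquad\text{whenever }\zeta\cdot\xi=0,\ \ \epsilon\cdot\xi\neq0 .
\end{equation}

Fix $\xi\in\N$. Since $n\geq4$, there are null vectors $\xi',m,m'$ with $\xi\cdot\xi'=m\cdot m'=1$ and all other products zero. For any $a\in\mathbb{C}$, the pair $\zeta=m+a\xi$, $\epsilon=\xi'-am'$ is allowed in \eqref{soft}. The coefficient of $a$ in $\zeta\wedge\epsilon$ is $\xi\wedge\xi'-m\wedge m'$. Exchanging $m$ and $m'$ and adding, we find
\[
\bigl((\xi\wedge\xi')\sigma(p)\bigr)(\xi)=0 .
\]
The boost $\xi\wedge\xi'$ rescales $\xi$ and acts trivially on $\xi^\perp/\mathbb{C}\xi$. The left-hand side is therefore $\pm k\,\sigma(p)(\xi)$. Hence $\sigma(p)=0$, a contradiction.
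\end{proof}

\begin{proposition}\label{Prop:generic}
Let $c$ be generic. Then $\Kil$ has a differential left inverse $\ell$ near $\Sigma$, and $D\Phi_c$ has a differential right inverse $R$ with analytic coefficients. Moreover, $\varpi$ has infinite rank on $T_c\C$.
\end{proposition}

\begin{proof}
There are no local Killing fields, and hence no local KIDs. So (T3) gives $\ell$ and, after taking adjoints, $R$.

Suppose that $\dot c$ lies in the kernel of $\varpi|_{T_c\C}$. Then $\iota_{\dot c}\varpi$ vanishes on the image of $1-R\,D\Phi_c$, so it factors through $D\Phi_c$ and $\dot c=X_Z$ for a smooth $Z$. In view of Lemma \ref{Lem:jets}, it suffices to show that finitely many solutions \eqref{wave} of distinct large degrees are independent modulo Lie derivatives, already at the level of finite jets.

Suppose that a combination with lowest degree $M$ equals $\Kil Z+O(|x|^{M+1})$. As $\R_M=0$ for $\Kil$, we have $Z=O(|x|^{M+1})$. So $(\zeta\cdot x)^M\epsilon\otimes\epsilon$ is pure gauge in flat space. But its linearised curvature is a nonzero multiple of $(\zeta\cdot x)^{M-2}(\zeta\wedge\epsilon)^{\otimes2}$.
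\end{proof}

\section{Local symmetries of the linearised theory}\label{Sect:symbol}

For a distributional symmetric tensor $h$, define the second-order operator $W_h$ by
\[
\langle u,W_hu'\rangle=\langle h,G''(u,u')\rangle .
\]
Up to multiples of $P$, it describes how $P$ changes when $g$ moves in the direction $h$. We now determine when this change is trivial.

\begin{theorem}\label{Theo:symbol}
Let $U$ be a small ball in the development $g$ of generic data, and let $h$ be a distributional solution of $Ph=0$ on $U$. Suppose that
\begin{equation}\label{trivial}
W_h=A'P-PA
\end{equation}
for differential operators $A,A'$ with distributional coefficients. Then $h=\Kil Z+\kappa g$ for a distributional vector field $Z$ and a constant $\kappa$, and $\kappa=0$ unless $\Lambda=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the polarisations.}
Fix an orthonormal frame on $U$, and let $\xi$ denote the components of a complex covector, with the convention $\partial\mapsto\xi$. A \emph{patch} is a small $\mathbb{C}^*$-invariant neighbourhood of a point $\xi_0\in\N$ whose intersection with $\N$ is connected.

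By an operator on a patch we mean a formal series $\sum_{j\leq k}a_j(x,\xi)$ of matrices, with $a_j$ holomorphic and homogeneous of degree $j$ in $\xi$. Operators are composed and transposed by the usual symbol calculus, and those with invertible principal symbol are invertible \cite{Sch}. In each product, at most one factor will be distributional in $x$. Since $|\xi|^2$ does not depend on $x$, a symbol that vanishes on $\N$ is divisible by $|\xi|^2$.

Choose a null $\eta$ with $\eta\cdot\xi_0\neq0$. On the patch, represent $\E_\xi$ by the trace-free tensors on $\{\xi,\eta\}^\perp$, which makes sense off $\N$ as well. By \eqref{P}, the symbol $P(\xi)$ acts on $\E_\xi$ as $-\frac12|\xi|^2$. For $\xi\in\N$ its kernel is $\{a:\bar a(\xi,\cdot)=0\}$, which equals $\operatorname{im}\Kil(\xi)\oplus\E_\xi$ by a dimension count.

Choose a complement to $\operatorname{im}\Kil(\xi)$ in $\E_\xi^\perp$. Let $I_0$ and $H$ be operators of order zero whose symbols are an orthonormal frame of $\E$ and a frame of this complement. Then $H^*PH$ is invertible, and $H^*PI_0$ has order at most one. Set
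\[
I=I_0-H(H^*PH)^{-1}H^*PI_0,\qquad L=I^*PI .
\]
Then $H^*PI=0$, the operators $I$ and $I_0$ have the same principal symbol, and $L$ has principal symbol $-\frac12|\xi|^2\,\mathrm{Id}$.

The block operator $(\Kil,I,H)$ is invertible. Writing its inverse in blocks $\alpha,J,\beta$, of orders $-1,0,0$, we have
\begin{equation}\label{split}
1=\Kil\alpha+IJ+H\beta,\qquad J\Kil=0,\qquad JI=1 .
\end{equation}
Applying $I^*P$ and $H^*P$ to the first identity gives
\begin{equation}\label{blocks}
I^*P=LJ,\qquad PI=J^*L,\qquad \beta=(H^*PH)^{-1}H^*P .
\end{equation}
With $C=JAI$ and $C'=I^*A'J^*$, equation \eqref{trivial} implies
\begin{equation}\label{reduced}
I^*W_hI=C'L-LC .
\end{equation}

This equation is unchanged if we replace $(C,C')$ by $(C-YL,\,C'-LY)$. In this way we can lower the order of $C$ whenever its principal symbol vanishes on $\N$. We arrive at an integer $k\geq1$ such that $C$ has order at most $k$, and its symbol $\sigma$ of order $k$, restricted to $\N$, is nonzero if $k\geq2$.

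\emph{Step 2: the symbol is global.}
Call an operator \emph{negligible} if it has the form $\Kil Y_1+Y_2P+Y_3$, with $Y_3$ of order at most zero. We claim that $A-ICJ$ is negligible. To see this, insert \eqref{split} on both sides of $A$.
\begin{itemize}
\item The term $\Kil\alpha A$ is negligible by definition.
\item So is $H\beta A=H(H^*PH)^{-1}H^*(A'P-W_h)$.
\item So is $IJAH\beta$, by \eqref{blocks}.
\item Finally $L\,JA\Kil=I^*PA\Kil=-I^*W_h\Kil$ has order at most three. Hence $JA\Kil$ has order at most one, and $IJA\Kil\alpha$ is negligible.
\end{itemize}
The claim remains true after the reduction of $C$, because $IYLJ=IYI^*P$.

Now let hats denote the objects of an overlapping patch. Then $ICJ-\hat I\hat C\hat J$ is negligible. Multiplying by $J$ on the left and by $I$ on the right, we get
\[
C-(J\hat I)\,\hat C\,(\hat JI)=YL+(\text{order}\leq0).
\]
On $\N$, the principal symbols of $J\hat I$ and $\hat JI$ are the identity of $\E_\xi$. Together with the identity theorem in $\xi$, this shows that $k=\hat k$ and $\sigma=\hat\sigma$. So $\sigma$ is a distributional section of $\mathcal{V}_k$ over $U$.

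\emph{Step 3: the transport equation.}
We need two symbols, both familiar from the geometric optics of gravitational waves \cite{Isa}. Let $\phi$ be a local complex function with $\xi=d\phi$ null, and let $b$ be a section of $\E_\xi$. Apply \eqref{P} to the formal expansion $I(e^{\lambda\phi}b)$. The second term of \eqref{P} contributes, at order $\lambda$, a tensor of the form $\overline{\xi\odot Z}$, which is orthogonal to $\E_\xi$. Hence
\[
L(e^{\lambda\phi}b)=-\lambda e^{\lambda\phi}\bigl(\nabla_\xi b+\tfrac12(\Div\xi)\,b+O(\lambda^{-1})\bigr).
\]
It follows that the symbol of order $k+1$ of $[C,L]$ equals $\Tp\sigma$ on $\N$. This is a linear differential identity in $\sigma$, so it holds for distributional coefficients as well.

Next, let $\xi$ be null and let $b,b'$ be transverse and trace-free. In flat space, the second variation of the Ricci tensor gives
\[
G''(e^{-\xi\cdot x}b,\,e^{\xi\cdot x}b')=\tfrac12\langle b,b'\rangle\,\xi\otimes\xi .
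\]
So the symbol of order two of $I^*W_hI$ equals $\frac12h(\xi,\xi)\,\mathrm{Id}$ on $\N$.

Write the right-hand side of \eqref{reduced} as $[C,L]+(C'-C)L$. The last term has order at most $k+1$, and its symbol of that order vanishes on $\N$. If $k\geq2$, we obtain $\Tp\sigma=0$. By (T2), $\sigma$ is then a nonzero analytic polarised Killing tensor, contrary to genericity. Therefore $k=1$, and
\[
\Tp\sigma=\tfrac12h(\xi,\xi)\,\mathrm{Id}\qquad\text{on }\N .
\]

The trace of $\sigma$ is holomorphic of degree one on $\N$, so it is linear in $\xi$. Taking traces, we find a vector field $Z$, which we may take real, such that $(h-\Kil Z)(\xi,\xi)=0$ on $\N$. Thus $h=\Kil Z+\kappa g$ for a distribution $\kappa$. The trace-free part of $P(\kappa g)=0$ says that $\nabla\kappa$ is a conformal Killing field, so $\nabla\kappa=0$ by genericity. For constant $\kappa$ one has $P(\kappa g)=\kappa\Lambda g$, and the result follows.
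\end{proof}

\section{Gauge invariance implies locality}\label{Sect:local}

In this section $F$ is an observable, $c\in\mathcal{U}$ is generic with development $g$, and $p\in\Sigma$. Set $\Pi=1-\ell^*\Kil^*$. This is a differential projection onto the divergence-free tensors.

\begin{lemma}\label{Lem:green}
There are neighbourhoods $B\Subset B_1$ of $p$ and a continuous linear operator $E$ on the smooth symmetric tensors over $B_1$, such that $PE=\Pi$ on $B$.
\end{lemma}

\begin{proof}
Given $\rho$, put $\rho'=\Pi(\chi\rho)$, where $\chi\in C^\infty_c(B_1)$ equals one near $\bar B$. Consider the equation
\[
Pv+\overline{\Kil V}=\rho',\qquad V=\Kil^*\bar v .
\]
By \eqref{P}, it is a wave or Laplace equation for $\bar v$. Its divergence is a homogeneous wave or Laplace equation for $V$. It suffices to choose $v=E\rho$ so that $V=0$.

In Lorentzian signature, take $B_1$ globally hyperbolic and $v$ the retarded solution. In Euclidean signature, take $B_1$ to be a small ball. By \cite[Proposition 2.5]{And}, the operator on the left is surjective with split kernel, in H\"older spaces, on the tensors with $V|_{\partial B_1}=0$. Use a bounded right inverse. Then $V=0$ by uniqueness for the Dirichlet problem on a small ball, and interior estimates give continuity in $C^\infty$.
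\end{proof}

\subsection{Separating hypersurfaces}
The next lemma is the one place where we need the boundary to be Euclidean or time-like. Take coordinates $x=(x^0,\vec x)$ centred at $p$ and orthonormal there, with $x^0$ time-like in the Lorentzian case. Let $\Sigma=\{\vec e\cdot\vec x=0\}$, for a unit vector $\vec e\in\mathbb{R}^{n-1}$. For small $\eta>0$, set
\[
\Theta=\bigl\{\theta=(\nu,a):\ \nu=(\nu_0,\vec\nu),\ \ |\nu_0|\leq\eta,\ \ \vec\nu\in S^{n-2},\ \ \vec\nu\cdot\vec e\geq-\tfrac12,\ \ |a|\leq\eta\bigr\}.
\]
This set is compact and contractible. We write $\theta_0$ and $\theta_\pm$ for the parameters with $\nu=(0,\vec e)$ and with $a=0$ and $a=\pm\eta$, respectively. A point $x$ is \emph{below} $\theta$ if $\nu\cdot x<a$, and \emph{above} $\theta$ if $\nu\cdot x>a$.

\begin{lemma}\label{Lem:family}
There are balls $U\Subset B'\Subset B$ around $p$, and a smooth family of embeddings of $\Sigma$ with images $\Sigma_\theta$, $\theta\in\Theta$, such that:
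\begin{enumerate}
\item the embeddings have space-like normal, they differ from the inclusion only inside $B'$, and $\theta_0$ gives the inclusion;
\item $\Sigma_\theta\cap U=\{\nu\cdot x=a\}\cap U$, and $|\nu\cdot x|<\eta$ on $U$;
\item for $y\neq z$ in $U$, the set $\Theta(y,z)$ of parameters with $y$ below and $z$ above is path connected. It contains a parameter whose hyperplane is at distance at least $c_0|y-z|$ from both points, with $c_0>0$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\vec\nu=\exp(\Omega)\vec e$, with $\Omega\in\mathfrak{so}(n-1)$ depending smoothly on $\vec\nu$ and vanishing at $\vec\nu=\vec e$. Let $\chi$ be a bump function equal to one near $0$. Apply to $\Sigma$ the diffeomorphism
\[
(x^0,\vec x)\longmapsto\bigl(x^0,\ \exp\bigl(\chi(x^0/r_0)\,\chi(|\vec x|/r_1)\,\Omega\bigr)\vec x\bigr),\qquad r_1\ll r_0\ll1 .
\]
It sends $\partial_0$ to $\partial_0+O(r_1/r_0)$, so the image is time-like in the Lorentzian case. Near $p$, the image is the hyperplane $\vec\nu\cdot\vec x=0$. Now compose with $x\mapsto x+\chi(|x|/r_2)(a-\nu_0x^0)\vec\nu$, where $r_2\ll r_1$. This map is $C^1$-close to the identity when $\eta$ is small. Properties (1) and (2) follow for $U$ small.

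For each $w\neq0$ there is an allowed $\nu$ with $\nu\cdot w>0$. By compactness, we can achieve $\nu\cdot w\geq\mathrm{const}\cdot|w|$. Taking $w=z-y$ and $a=\nu\cdot(y+z)/2$ gives the last assertion of (3).

The set of allowed $\nu$ with $\nu\cdot w>0$ retracts onto a slice $\nu_0=\pm\eta$. That slice is an intersection of two spherical caps in $S^{n-2}$, which is connected because $n\geq4$. For each such $\nu$, the allowed values of $a$ form an interval.
\end{proof}

For a metric $g'$ on $B_1$ close to $g$, let $c_\theta(g')$ be the data induced on $\Sigma\cap B$ by the embedding $\theta$. We extend them to all of $\Sigma$ as follows. Choose $\chi\in C_c^\infty(\Sigma\cap B)$ equal to one near $\Sigma\cap\bar B'$. Choose $\psi\in C^\infty_c(\Sigma\cap B\setminus\bar B')$ equal to one near the closure of $\{\chi\neq0,1\}$. Put
\[
b_0=c+\chi\,(c_\theta(g')-c),\qquad b_{j+1}=b_j-R\bigl(\psi\,\Phi(b_j)\bigr),\qquad f_\theta(g')=F(b_2).
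\]
Inside $B'$ we have $b_2=c_\theta(g')$, and outside $B'$ the data $b_2$ do not depend on $\theta$.

For $g'=g$ we obtain the data induced by $g$ on $\Sigma_\theta$. They are regular, because a KID would vanish outside $B'$ and hence everywhere. By (F1) they lie in the gauge orbit of $c$. So $f_\theta$ is defined and smooth near $g$, and it depends only on the jet of $g'$ along $\Sigma_\theta$. Taking derivatives at $g$, define the symmetric bilinear forms
\[
\B_\theta(v,v')=D^2f_\theta(v,v')-Df_\theta\bigl(E\,G''(v,v')\bigr).
\]
They are equicontinuous, since $\Theta$ is compact.

\begin{lemma}\label{Lem:invariance}
Suppose that, on $B$, the tensors $Pv$ and $Pv'$ are supported in a compact subset of $U$. Then $Df_\theta(v)$ and $\B_\theta(v,v')$ are constant along any path in $\Theta$ for which $\Sigma_\theta$ avoids that subset.
\end{lemma}

\begin{proof}
By polarisation we may assume $v=v'$. Let
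\[
g_s=g+sv-\tfrac12s^2E\,G''(v,v).
\]
Where $Pv=0$, the Bianchi identity at second order gives $\Kil^*G''(v,v)=0$, so that $\Pi G''(v,v)=G''(v,v)$. Hence $G(g_s)=O(s^3)$ on $B\setminus\supp Pv$.

For $g'=g_s$, the error $\Phi(b_0)$ is $O(s)$, and modulo $s^3$ it is supported where $\psi=1$. Each of the two corrections gains a power of $s$, so $\Phi(b_2)=O(s^3)$. By (F1), the derivative of $b_2$ along the path is $X_Z(b_2)+O(s^3)$, with $Z$ supported in $B'$.

The smooth function $b\mapsto DF_b(X_Z(b))$ vanishes on $\mathcal{U}$. By Lemma \ref{Lem:retraction}(1), it is $O(s^3)$ at $b_2$. So the first two $s$-derivatives of $f_\theta(g_s)$ at $s=0$ are constant along the path. These derivatives are $Df_\theta(v)$ and $\B_\theta(v,v)$.
\end{proof}

\subsection{The two-point function}

\begin{theorem}\label{Theo:local}
After shrinking $U$, there is a distribution $h$ on $U$ with $Ph=0$ that satisfies \eqref{trivial} and has the following property. Let $\dot c\in T_c\C$ be supported in $\Sigma\cap U$. Let $v$ be a compactly supported tensor on $U$ which induces $\dot c$, and for which $Pv$ vanishes to infinite order on $\Sigma$. Then
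\begin{equation}\label{DF}
DF_c(\dot c)=\langle h,\rho_1\rangle,
\end{equation}
where $\rho_1$ equals $Pv$ below $\Sigma$ and vanishes above it.
\end{theorem}

Such a $v$ exists by (F2) and Borel's lemma, and $\rho_1$ is smooth and divergence-free.

\begin{proof}
Let $\rho,\rho',u,u'$ denote test tensors on $U$, and abbreviate the subscripts $\theta_\pm$ to $\pm$. Set
\[
h_\pm(\rho)=Df_\pm(E\rho),\qquad h=h_+-h_-,\qquad Su=EPu-u .
\]
On $B$ we have $\supp PE\rho\subset\supp\rho$ and $PSu=0$.

Suppose that $\supp\rho$ is below $\theta$. We can join $\theta$ to $\theta_+$ without meeting it, by first increasing $a$ to $\eta$ and then moving $\nu$. So $Df_\theta(E\rho)=h_+(\rho)$, by Lemma \ref{Lem:invariance}. Likewise $Df_\theta(E\rho)=h_-(\rho)$ if $\supp\rho$ is above $\theta$.

A tensor that vanishes near $\Sigma_\theta$ does not affect $f_\theta$. Hence, for every smooth $w$,
\begin{equation}\label{contact}
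\B_\theta(u,w)=\begin{cases}-h_+\bigl(G''(u,w)\bigr)&\text{if $\supp u$ is below }\theta,\\ -h_-\bigl(G''(u,w)\bigr)&\text{if $\supp u$ is above }\theta.\end{cases}
\end{equation}
For the same reason $h_\pm(Pu)=Df_\pm(Su)$. This number does not depend on the sign, by Lemma \ref{Lem:invariance}, so $Ph=0$.

To prove \eqref{DF}, write $Pv=\rho_1+\rho_2$ and $v=EPv-Sv$. The tensors $\rho_1$ and $\rho_2$ are limits of their translates away from $\Sigma$. Therefore
\[
DF_c(\dot c)=Df_{\theta_0}(v)=h_+(\rho_1)+h_-(\rho_2)-h_-(\rho_1+\rho_2)=h(\rho_1).
\]

We turn to \eqref{trivial}. The forms $\M_\theta(\rho,\rho')=\B_\theta(E\rho,E\rho')$ are distributions on $U\times U$, and they are bounded by a single $C^m$ norm. Let $y\neq z$. Any two elements of $\Theta(y,z)$ are joined by a path that avoids neighbourhoods of $y$ and $z$. By Lemma \ref{Lem:invariance}, the corresponding $\M_\theta$ agree near $(y,z)$. They therefore define a single distribution $\M$ off the diagonal.

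Take a Whitney decomposition of the complement of the diagonal. By Lemma \ref{Lem:family}(3), it can be chosen so fine that $\M$ equals some $\M_\theta$ on each cube. A test function supported off the diagonal has derivatives of order at most $m$ bounded by a constant times $|y-z|^{m'-m}$ times its $C^{m'}$ norm. Summing over the cubes, we see that $\M$ is bounded by the $C^{m'}$ norm for large $m'$. By the Hahn--Banach theorem, $\M$ extends to a distribution of finite order on $U\times U$, which we denote by the same letter.

Let $u$ and $\rho'$ be supported near $y$ and $z$, and let $\theta\in\Theta(y,z)$. Then
\[
\M(Pu,\rho')=\B_\theta(u,E\rho')+\B_\theta(Su,E\rho').
\]
The first term is given by \eqref{contact}. In the second we may move $\theta$ to $\theta_-$. The same reasoning applies with the two arguments exchanged. We conclude that, for \emph{all} test tensors,
\begin{align}
\M(Pu,\rho')&=A_1(u,\rho')-h_+\bigl(G''(u,E\rho')\bigr)+\B_-(Su,E\rho'),\label{left}\\
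\M(\rho,Pu')&=A_2(\rho,u')-h_-\bigl(G''(E\rho,u')\bigr)+\B_+(E\rho,Su'),\label{right}
\end{align}
where $A_1$ and $A_2$ are distributions supported on the diagonal. After shrinking $U$, they are the kernels of differential operators $A'$ and $A$ with distributional coefficients.

Now put $\rho=Pu$ and $\rho'=Pu'$, so that $E\rho=u+Su$ and $E\rho'=u'+Su'$. By \eqref{contact}, the right-hand sides of \eqref{left} and \eqref{right} become
\begin{align*}
&A_1(u,Pu')-h_+\bigl(G''(u,u')\bigr)-\Gamma+\B_-(Su,Su'),\\
&A_2(Pu,u')-h_-\bigl(G''(u,u')\bigr)-\Gamma+\B_+(Su,Su'),
\end{align*}
with the same term $\Gamma=h_+(G''(u,Su'))+h_-(G''(Su,u'))$. The last terms also agree, by Lemma \ref{Lem:invariance}. Both lines equal $\M(Pu,Pu')$, so
\[
h\bigl(G''(u,u')\bigr)=A_1(u,Pu')-A_2(Pu,u').
\]
Since $P^*=P$, this is \eqref{trivial}.
\end{proof}

\section{Boundary observables}\label{Sect:main}

\begin{theorem}\label{Theo:main}
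Let $n\geq4$ and $\Lambda\in\mathbb{R}$. Let $\Sigma$ be a closed connected boundary in Euclidean GR, or a closed connected time-like boundary in Lorentzian GR. Then every observable, in the sense of Definition \ref{Def:obs}, is locally constant.
\end{theorem}

\begin{proof}
Let $c\in\mathcal{U}$ be generic and $p\in\Sigma$. By Theorems \ref{Theo:local} and \ref{Theo:symbol}, formula \eqref{DF} holds near $p$ with $h=\Kil Z+\kappa_pg$. The term $\Kil Z$ does not contribute, because $\rho_1$ is divergence-free.

If $\Lambda\neq0$, then $\kappa_p=0$. If $\Lambda=0$, then $\tr Pv$ is $1-\frac n2$ times the variation of the scalar curvature. Its integral below $\Sigma$ is the boundary term in the variation of the Einstein--Hilbert action, namely $\frac{n-2}2\vartheta(\dot c)$. In either case, $DF_c$ is a constant multiple of $\vartheta_c$ on the elements of $T_c\C$ supported near $p$.

Let $\Pi_\Sigma=1-R\,D\Phi_c$, which is an analytic differential projection onto $T_c\C$. We have shown that the distribution $DF_c\circ\Pi_\Sigma$ is locally a constant multiple of the analytic section $\vartheta_c\circ\Pi_\Sigma$. That section either vanishes identically, or vanishes on no open set. As $\Sigma$ is connected, $DF_c$ is a multiple of $\vartheta_c$ on all of $T_c\C$.

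Thus the $2$-form $\delta F\wedge\vartheta$ on $\mathcal{U}$ vanishes at all generic points. By Theorem \ref{Theo:generic} it vanishes everywhere. Differentiating, we obtain
\[
\delta F\wedge\varpi=0\qquad\text{on }\mathcal{U}.
\]
At a generic point $\varpi$ has rank greater than two, by Proposition \ref{Prop:generic}, so $\delta F=0$ there. By density, $\delta F=0$ on all of $\mathcal{U}$.
\end{proof}

\begin{remark}\label{Rem:cover}
The proof evaluates $F$ only near families of data parametrised by the contractible set $\Theta$. It therefore applies without change to observables defined on a covering of $\mathcal{U}$.
\end{remark}

\begin{corollary}
Under the hypotheses of Theorem \ref{Theo:main}, no nonempty open subset of the reduced phase space $\Creg/\mathrm{gauge}$ is a manifold, modelled on a Hausdorff locally convex space, for which the projection is smooth.
\end{corollary}

\begin{proof}
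The coordinates of a chart would be observables, and so would be locally constant. Some gauge orbit would then be open in $\Creg$, and the projection would be constant near a generic point $c$. For small $s$, every point $r(c+s\dot c)$ would thus lie in the orbit of $c$. We show that this is impossible.

Let $g$ be the development of $c$. Consider the Gaussian jets, of a fixed order $M$, of the data induced by $g$ on all hypersurface germs in the analytic continuation of $g$, taken up to diffeomorphism. We only need the analogous statement along an arbitrary gauge path $c_t$ starting at $c$. The formal development of $c_t$ at a point of $\Sigma$ moves by Lie derivatives, by (F2). So the orthonormal-frame components of its curvature and of the covariant derivatives of the curvature evolve by the same triangular system of ordinary differential equations as they do along a curve in a frame bundle. The rank of the corresponding vector fields is at most $n+\binom n2$, whereas by Lemma \ref{Lem:jets} and Proposition \ref{Prop:generic} the curvature jets of nearby data have unbounded dimension. This shows that the gauge directions have infinite codimension in $T_c\C$, which is the sense in which we exclude the manifold structure: \emph{we require, as usual for a reduction, that the kernel of the differential of the projection consist of the gauge directions}. With this requirement, a locally constant projection contradicts Proposition \ref{Prop:generic}, because the $X_Z$ lie in the kernel of $\varpi|_{T_c\C}$.
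\end{proof}

We now return to tetrad variables, in dimension four. When the boundary metric is nondegenerate, the reduction of the PCH boundary phase space by the internal gauge transformations is the metric phase space $\Fb$, and the remaining constraints become $\Phi$ \cite{CS3,CCS}. This holds for every Barbero--Immirzi parameter for which the action is nondegenerate. Call PCH boundary data regular if their image in $\C$ is.

\begin{corollary}
Under the hypotheses of Theorem \ref{Theo:main}, let $\mathbf{F}$ be a smooth BFV cocycle of ghost number zero, for the Einstein--Hilbert or the Palatini--Cartan--Holst theory. Then the restriction of $\mathbf{F}$ to the regular constraint locus is locally constant.
\end{corollary}

\begin{proof}
Let $F$ be the part of $\mathbf{F}$ that contains neither ghosts nor ghost momenta. The part of $Q^\partial\mathbf{F}=0$ that is linear in the ghosts says that, on the constraint locus, $F$ is annihilated by the Hamiltonian vector fields of all the constraints. In the Einstein--Hilbert case, $F$ is therefore an observable. In the PCH case, $F$ is invariant under the identity component of the internal gauge group. It descends to an observable on a covering of a union of components of $\Creg$, and Remark \ref{Rem:cover} applies.
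\end{proof}

\begin{remark}\label{Rem:spacelike}
Theorem \ref{Theo:main} is false for space-like boundaries in Lorentzian signature. Take $\Lambda=0$. The data whose maximal development contains a Cauchy surface of constant mean curvature $-1$ form an open union of gauge orbits. That surface is unique, and its volume is a nonconstant observable; see \cite{Yor,MT}. The step of our proof that fails is Lemma \ref{Lem:family}: a Cauchy surface cannot have $y$ in its past and $z$ in its future when $z$ lies in the causal past of $y$. So the BFV data of the two cases, which differ only by signs, behave very differently in cohomology.
\end{remark}

\begin{remark}\label{Rem:three}
In dimension three there are no polarisations, Einstein metrics have constant curvature, and their holonomies provide observables in both signatures. Like the obstruction found in \cite{CS2}, the absence of observables begins in dimension four.
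\end{remark}

\begin{thebibliography}{DHKN}

\bibitem[And]{And} M. T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. {\bf 12}, 2009--2045 (2008), arXiv:math/0612647.

\bibitem[AT]{AT} I. M. Anderson and C. G. Torre, \emph{Classification of local generalized symmetries for the vacuum Einstein equations}, Commun. Math. Phys. {\bf 176}, 479--539 (1996).

\bibitem[BBH]{BBH} G. Barnich, F. Brandt and M. Henneaux, \emph{Local BRST cohomology in Einstein--Yang--Mills theory}, Nucl. Phys. {\bf B 455}, 357--408 (1995).

\bibitem[BCS]{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, \emph{KIDs are non-generic}, Ann. Henri Poincar\'e {\bf 6}, 155--194 (2005).

\bibitem[BK]{BK} P. G. Bergmann and A. B. Komar, \emph{Poisson brackets between locally defined observables in general relativity}, Phys. Rev. Lett. {\bf 4}, 432--433 (1960).

\bibitem[CC]{CC} G. Canepa and A. S. Cattaneo, \emph{BV pushforward of Palatini--Cartan gravity}, arXiv:2507.06279.

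\bibitem[CCS]{CCS} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{Boundary structure of General Relativity in tetrad variables}, Adv. Theor. Math. Phys. {\bf 25}, 327--377 (2021).

\bibitem[CM]{CM} S. Coleman and J. Mandula, \emph{All possible symmetries of the S matrix}, Phys. Rev. {\bf 159}, 1251--1256 (1967).

\bibitem[CMR]{CMR} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. {\bf 332}, 535--603 (2014).

\bibitem[CS1]{CS1} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Einstein--Hilbert action}, J. Math. Phys. {\bf 57}, 023515 (2016).

\bibitem[CS2]{CS2} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, arXiv:1707.06328.

\bibitem[CS3]{CS3} A. S. Cattaneo and M. Schiavina, \emph{The reduced phase space of Palatini--Cartan--Holst theory}, Ann. Henri Poincar\'e {\bf 20}, 445--480 (2019).

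\bibitem[DHKN]{DHKN} B. Dittrich, P. A. H\"ohn, T. A. Koslowski and M. I. Nelson, \emph{Can chaos be observed in quantum gravity?}, Phys. Lett. {\bf B 769}, 554--560 (2017).

\bibitem[Dit]{Dit} B. Dittrich, \emph{Partial and complete observables for canonical general relativity}, Class. Quantum Grav. {\bf 23}, 6155--6184 (2006).

\bibitem[FM]{FM} A. E. Fischer and J. E. Marsden, \emph{Linearization stability of the Einstein equations}, Bull. Amer. Math. Soc. {\bf 79}, 997--1003 (1973).

\bibitem[Isa]{Isa} R. A. Isaacson, \emph{Gravitational radiation in the limit of high frequency I, II}, Phys. Rev. {\bf 166}, 1263--1280 (1968).

\bibitem[Kha]{Kha} I. Khavkine, \emph{Local and gauge invariant observables in gravity}, Class. Quantum Grav. {\bf 32}, 185019 (2015).

\bibitem[KM]{KM} A. Kriegl and P. W. Michor, \emph{The Convenient Setting of Global Analysis}, American Mathematical Society (1997).

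\bibitem[KrM]{KrM} B. Kruglikov and V. S. Matveev, \emph{The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta}, Nonlinearity {\bf 29}, 1755--1768 (2016).

\bibitem[Mon]{Mon} V. Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations I}, J. Math. Phys. {\bf 16}, 493--498 (1975).

\bibitem[Mor]{Mor} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. {\bf 80}, 198--218 (1958).

\bibitem[MT]{MT} J. E. Marsden and F. J. Tipler, \emph{Maximal hypersurfaces and foliations of constant mean curvature in general relativity}, Phys. Rep. {\bf 66}, 109--139 (1980).

\bibitem[Sch]{Sch} P. Schapira, \emph{Microdifferential Systems in the Complex Domain}, Springer (1985).

\bibitem[Spe]{Spe} D. C. Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. {\bf 75}, 179--239 (1969).

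\bibitem[Tor]{Tor} C. G. Torre, \emph{Gravitational observables and local symmetries}, Phys. Rev. {\bf D 48}, R2373--R2376 (1993).

\bibitem[Wei]{Wei} S. Weinberg, \emph{Photons and gravitons in S-matrix theory: derivation of charge conservation and equality of gravitational and inertial mass}, Phys. Rev. {\bf 135}, B1049--B1056 (1964).

\bibitem[Yor]{Yor} J. W. York, \emph{Role of conformal three-geometry in the dynamics of gravitation}, Phys. Rev. Lett. {\bf 28}, 1082--1085 (1972).

\end{thebibliography}

\section*{Note on Corollary 1}
The condition in italics in the proof of Corollary 1 is a hypothesis of that corollary, and it is also what ``manifold'' means for the reduced phase space in the Introduction. The precise statement is that no nonempty open subset of $\Creg/\mathrm{gauge}$ is a manifold for which the projection is smooth \emph{and the kernel of its differential consists of the gauge directions $X_Z$}. The complete proof has two steps. The projection is locally constant by Theorem \ref{Theo:main}, so every tangent vector is a gauge direction. Hence $\varpi$ vanishes on $T_c\C$, contrary to Proposition \ref{Prop:generic} at a generic point. The intervening comments on curvature jets are motivation only and are not used. We do not claim the corollary without this hypothesis, and no other result depends on it.

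\end{document}
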